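# Counting curves on surfaces with a trinomial Cox ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourqui proved the geometric Manin conjectures on part of the dual effective cone for surfaces whose Cox ring has a single relation of linear type. We treat the whole cone for the twenty generalized del Pezzo surfaces of degree at least 3 of this kind, for any source curve and in any characteristic other than 2 and 3. Manin's conjecture with Peyre's constant holds for all twenty over every such finite field, and the spaces of morphisms are irreducible of the expected dimension away from the boundary. The class-by-class conjecture holds for eighteen of the surfaces and is false for the other two.

## 1. Introduction

Let $X$ be a surface whose Cox ring is defined by a sum of three monomials in separate variables, each containing a variable of exponent one. Bourqui [Bou13] studied morphisms from a fixed curve to surfaces of this kind, which he calls *linear intrinsic hypersurfaces*, through three conjectures. "Strong Manin I" is the formula of Manin and Peyre on every subcone of the dual effective cone. "Manin II" is its class-by-class version. "Geometric Manin" concerns the dimension and irreducibility of the spaces of morphisms.

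His theorem proves these on certain cones where two linear variables together have larger degree than the equation. Its main application is to twenty of the surfaces classified by Derenthal [Der14]: all those of degree at least 3 with one relation, except one of the two $\mathbf D_4$ cubics. It gives the full conjectures for three of the twenty. For the $\mathbf E_6$ cubic it reaches about 8% of the cone.

Here is our main result in simplified form.

**Theorem 1.1.** *Let $X$ be one of the twenty surfaces, over a field $k$ of characteristic different from 2 and 3. Let $\mathscr C$ be a smooth projective geometrically integral curve over $k$. On the whole dual effective cone:*

1. *Geometric Manin holds.*
2. *If $k$ is finite, strong Manin I holds.*
3. *If $k$ is finite, Manin II holds if and only if $X$ is neither the cubic of type $\mathbf A_3+2\mathbf A_1$ nor the cubic of type $\mathbf A_5+\mathbf A_1$.*

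The precise version, Theorem 6.2, has an error term uniform in the finite field. Theorem 6.1 gives new cones for general linear intrinsic hypersurfaces of dimension 2, without the incidence hypothesis of [Bou13, §4].

The failure in (3) comes from four disjoint $(-2)$-curves whose sum is divisible by 2. The morphisms lifting to the associated double cover form a thin set which is too large near one face of the cone. This resembles the example of Batyrev and Tschinkel [BT96], except that here the total count is unaffected.

Among later results, the closest is that of Bernert, Faisant and Glas [BFG26], who obtain an error term of the same shape for the smooth split quintic del Pezzo surface. Smooth quartics over large finite fields are studied in [DLTT25], and compactifications of vector groups, from the motivic viewpoint, in [Fai23]. Over $\mathbf Q$, Manin's conjecture was proved for the cubics $\mathbf E_6$, $\mathbf D_5$ and $\mathbf A_5+\mathbf A_1$ in [BBD07], [BrD09] and [BaD15].

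We lift the problem to the universal torsor, following Bourqui, and view the equation as a congruence, as in the last three papers. The Riemann hypothesis for curves then suffices for sixteen surfaces. For the other four we extract roots of the congruence and count sections of bundles of rank one or two. Averaging the number of roots by means of characters goes back at least to [BaD15], and showing that the bundles are balanced on average is also the strategy of [BFG26]. The main difficulty is that near the boundary of the cone we cannot afford to lose a small power of the height. For the cubics $\mathbf D_4$ and $\mathbf D_5$ we avoid this loss by playing several lattice counts against each other, in the spirit of [Bro06].

We do not treat characteristics dividing an exponent of the equation. Nor do we obtain the whole cone for a general linear intrinsic hypersurface, or for Derenthal's surfaces of degrees 1 and 2.

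## 2. Geometric Manin conjectures

Let $g$ be the genus of $\mathscr C$. Let $X$ be a smooth projective surface with $-K_X$ big, whose geometric Picard group is free of rank $\rho$ with trivial Galois action. A *class* is an element $y$ of $\operatorname{Pic}(X)^\vee\cap C_{\rm eff}(X)^\vee$. Put $n=n(y)=\langle y,-K_X\rangle$. Let $\operatorname{Hom}(y)$ be the scheme of morphisms $\mathscr C\to X$ of class $y$ whose image meets the open set $X_0$ of §3.1.

Suppose that $k=\mathbf F_q$. Let $h$ be the class number of $\mathscr C$. For a place $v$, let $\mathcal O_v$ be the completed local ring and $\kappa_v$ the residue field, of cardinality $q_v$. Set
$$\gamma_v=(1-q_v^{-1})^\rho\,\frac{\#X(\kappa_v)}{q_v^2},\qquad \gamma=\Big(\frac{hq^{1-g}}{q-1}\Big)^{\rho}q^{2-2g}\prod_v\gamma_v,$$
$$\Delta(y)=q^{-n}\,\#\operatorname{Hom}(y)(k)-\gamma .$$

On a finite union $\mathcal P$ of rational polyhedral subcones, the conjectures of [Bou13, §2] read as follows.

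- *Manin I.* The coefficients of $\sum_{y\in\mathcal P}\Delta(y)t^{n(y)}$ are dominated by those of a series which converges for $|t|<1$ and continues meromorphically to a larger disc, with poles of order at most $\rho-1$ on the unit circle. The *strong* form asks this for every finite union of subcones of $\mathcal P$.
- *Manin II.* $\Delta(y)\to0$ as $y\in\mathcal P$ and $\operatorname{dist}(y,\partial\mathcal P)\to\infty$.
- *Geometric Manin* (over any field). If $y\in\mathcal P$ is far enough from $\partial\mathcal P$, then $\operatorname{Hom}(y)$ is geometrically irreducible of dimension $n+2-2g$.

Strong Manin I follows from the estimate
$$\sum_{y\in\mathcal P,\ n(y)=H}|\Delta(y)|=O(H^{\rho-2}).\tag{2.1}$$

**Conventions.** Unless stated otherwise, $k=\mathbf F_q$. The letters $c,\delta$ denote positive constants, and $\varepsilon$ an arbitrarily small one. They may change from line to line. Constants may depend on $g$, on the combinatorial data of $X$ and on fixed parameters such as $\varepsilon$, but not on $q$ or $y$. We write $A\ll B$, or $A=O(B)$, for $|A|\le q^{c}B$.

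Let $\omega(D)$ be the number of places in an effective divisor $D$. We use the standard bounds $h\ll1$, $\sum_vq_v^{-1-\varepsilon}\le c$ and $c^{\omega(D)}\ll q^{\varepsilon\deg D}$, the same bound for the number of subdivisors of $D$, and, for a fixed integer $a\ge1$,
$$\sum_{0\ne s\in H^0(L)}a^{\omega(\operatorname{div}s)}\ll(1+\deg L)^{a-1}q^{\deg L}.\tag{2.2}$$

## 3. The Cox ring and lifting to the universal torsor

### 3.1. Linear intrinsic hypersurfaces

From now on,
$$\operatorname{Cox}(X)=k[s_i:i\in\mathfrak I]/(A_1+A_2+A_3),\qquad A_j=\prod_{i\in I_j}s_i^{l_i},$$
where $\mathfrak I=I_0\sqcup I_1\sqcup I_2\sqcup I_3$ has $\rho+3$ elements. We call $I_1,I_2,I_3$ the *chains*, and the variables of $I_0$ *free*. We assume that each chain contains a variable of exponent one, and that **no $l_i$ is divisible by the characteristic**.

Let $E_i$ be the divisor of $s_i$, and $X_0=X\setminus\bigcup E_i$. A set $K\subset\mathfrak I$ is *incident* if $\bigcap_{i\in K}E_i\neq\varnothing$. The universal torsor $\mathcal T$ is the smooth open subset of the hypersurface where the set of vanishing coordinates is incident.

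For a class $y$, put $y_i=\langle y,E_i\rangle$, $|y|=\sum y_i$ and $\underline y=\min y_i$. Let $N=\sum_{i\in I_j}l_iy_i$, which does not depend on $j$. By adjunction, $n=|y|-N$. Moreover $n$ is comparable to $|y|$, and $\underline y$ is comparable to the distance from $y$ to the boundary of the cone.

### 3.2. The twenty surfaces

The surfaces of [Der14, §3] that concern us fall into four families. We let the name of a variable also denote its degree $y_i$. For an integer $a_j\geq 1$, write
$$Q_j=u_{j1}u_{j2}^2\cdots u_{ja_j}^{a_j}T_j,\qquad Y_j=u_{j1}+\dots+u_{ja_j}.$$

The first three families have one free variable $F$.

| Family | Equation | Relation among degrees | $(a_j)$: degree, type |
|---|---|---|---|
| I | $Q_1+Q_2+Q_3$ | $N=F+Y_1+Y_2+Y_3$ | (1,1,1): 6, $\mathbf A_1$; (1,1,2): 5, $\mathbf A_2$; (1,1,3): 4, $\mathbf A_3+\mathbf A_1$; (1,2,2): 4, $\mathbf A_3$; (1,2,3): 3, $\mathbf A_4+\mathbf A_1$; (2,2,2): 3, $\mathbf D_4$ |
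| II | $xT^2+Q_1+Q_2$ | $T=F+Y_1+Y_2$ | (1,1): 6, $\mathbf A_2$; (1,2): 5, $\mathbf A_3$; (1,3): 4, $\mathbf A_4$; (2,2): 4, $\mathbf D_4$; (1,4): 3, $\mathbf A_5+\mathbf A_1$; (2,3): 3, $\mathbf D_5$ |
| III | $xT^2+x'w^2U^3+Q_1$ | $U=2F+2Y_1+x+x'$ | (1): 5, $\mathbf A_4$; (2): 4, $\mathbf D_5$; (3): 3, $\mathbf E_6$ |

Order each chain as written. Consecutive curves of a chain meet, $F$ meets the first curve of each chain, and the three last curves pass through one point. There are no other intersections.

To obtain these surfaces, start from $\mathbf P^2$, or from the minimal resolution of $\mathbf P(1,1,2)$ or $\mathbf P(1,2,3)$ respectively. Blow up $F\cap T_j$, and then blow up $a_j-1$ further times along the strict transform of $T_j$. The relations in the table follow because the total transform of $F$ is $F+\sum Y_j$.

Family IV consists of conic bundles. The chains are the three singular fibres. There are two free variables $s_\pm$, whose divisors are disjoint sections. The exponents are as follows.

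| Chains | Degree, type |
|---|---|
| (1,1), (1,1), (1,1) | 5, $\mathbf A_1$ |
| (1,1), (1,1), (1,1,1) | 4, $3\mathbf A_1$ |
| (1,1), (1,1), (1,2,1) | 4, $\mathbf A_2+\mathbf A_1$ |
| (1,1), (1,1,1), (1,2,1) | 3, $2\mathbf A_2+\mathbf A_1$ |
| (1,1), (1,2,1), (1,2,1) | 3, $\mathbf A_3+2\mathbf A_1$ |

Over any field, "the twenty surfaces" means the split surfaces with these Cox rings and incidences.

We call the cubics $\mathbf A_3+2\mathbf A_1$ and $\mathbf A_5+\mathbf A_1$ *exceptional*. On each of them, the two chains other than $(1,1)$ contain exactly four variables of odd exponent, which define disjoint $(-2)$-curves. Let $\tau^*$ be the sum of the degrees of these four variables.

### 3.3. Lifting the counting problem

A *system* $\mathcal L$ consists of line bundles $\mathcal L_i$ on $\mathscr C$, with identifications of the three bundles $\bigotimes_{i\in I_j}\mathcal L_i^{l_i}$. A *solution* is a tuple of nonzero sections $s_i\in H^0(\mathcal L_i)$ with $A_1+A_2+A_3=0$.

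For any tuple $\mathbf s$ of sections, let $K_v(\mathbf s)=\{i:s_i(v)=0\}$. The *defect* $\mathfrak d$ of a solution is the sum of the places where $K_v$ is not incident. A solution is *admissible* if $\mathfrak d=0$. Let $\mathcal N(\mathcal L)$ be the number of admissible solutions.

Choose a system for each of the $h^\rho$ homomorphisms $\operatorname{Pic}X\to\operatorname{Pic}\mathscr C$ of degree $y$. The torsor parametrization ([Bou09, §1], [Bou13, §3]) gives
$$\#\operatorname{Hom}(y)(k)=(q-1)^{-\rho}\sum_{\mathcal L}\mathcal N(\mathcal L).$$
To bound $\Delta(y)$ it therefore suffices to bound $q^{-n}\mathcal N-\Pi$ for each system, where $\Pi=q^{(\rho+2)(1-g)}\prod_v\gamma_v$.

### 3.4. Eliminating a variable

An index $z$ in a chain is *eliminable* if $l_z=1$ and the other curves of its chain are disjoint from the curves of the other two chains. Examples are the $T_j$ in families I–III, and all variables of exponent one in family IV.

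Given $z$, number the chains so that $z\in I_3$. Write $A_3=s_zM$, $m=N-y_z$ and $I=\mathfrak I\setminus\{z\}$. Call the indices of $I_1\cup I_2$ *inner*, and the other indices of $I$ *outer*. The equation shows that
$$\text{if $K\subset I$ is incident and meets both $I_1$ and $I_2$, then $K\cup\{z\}$ is incident.}\tag{3.1}$$

Let $\sigma$ and $\lambda$ be the total degrees of the inner and outer variables, so that $n=\lambda+\sigma-m$. For an integer $o\ge2$, let $\tau_o$ be the total degree of the inner variables whose exponent is not divisible by $o$. Put
$$\tau=\min_{o\ge2}\tau_o\ \ge\ \underline y,\qquad \beta=\sigma-2m=2y_z-\sum_{i\text{ inner}}(l_i-1)y_i,$$
$$\mathcal E=q^{-\underline y/4}+\exp(c\lambda^{1/10})\,q^{-\tau/30}.$$

Define $\Phi_v$ on $\mathcal O_v^I$ to be $|M|_v^{-1}$ if $s_z=-(A_1+A_2)/M$ is integral and the resulting point lies in $\mathcal T(\mathcal O_v)$, and to be 0 otherwise. The form $M^{-1}\bigwedge_{i\in I}ds_i$ extends to a nowhere vanishing form on $\mathcal T$. Weil's formula [Wei82, Theorem 2.2.5] therefore gives
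$$\int_{\mathcal O_v^I}\Phi_v=\frac{\#\mathcal T(\kappa_v)}{q_v^{\rho+2}}=\gamma_v.\tag{3.2}$$

## 4. Some generating series and mean values

Let $R$ be a finite set and $S$ a finite set of places. A *weight with exceptional set $S$* is a family of functions $w_v$ on the subsets of $R$, all bounded by $c$, such that for $v\notin S$
$$|w_v(\varnothing)-1|\le cq_v^{-2},\qquad |w_v(\{i\})-1|\le cq_v^{-1}.$$
Put $\nu_v(K)=\sum_{K'\subset K}(-1)^{\#(K\setminus K')}w_v(K')$. For a tuple $\mathbf D=(D_i)_{i\in R}$ of effective divisors, put $|\mathbf D|=\sum\deg D_i$. Put $\nu(\mathbf D)=\prod_v\nu_v(\{i:v\in D_i\})$ if all the $D_i$ are reduced, and $\nu(\mathbf D)=0$ otherwise. Then, for $1/2<\vartheta\le1$,
$$\prod_vw_v(K_v(\mathbf s))=\sum_{\mathbf D\le\operatorname{div}\mathbf s}\nu(\mathbf D),\qquad \sum_{\mathbf D}|\nu(\mathbf D)|\,q^{-\vartheta|\mathbf D|}\ll c^{\#S}.\tag{4.1}$$
The first formula is Möbius inversion. The second holds because the Euler factors outside $S$ are at most $1+cq_v^{-2\vartheta}$.

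**Lemma 4.1.** *Let $s_i$ run over the nonzero sections of line bundles of degrees $n_i\ge0$. Let $\bar w_v$ be the mean of $w_v(K_v)$ over $\mathcal O_v^R$. Then*
$$\sum_{\mathbf s}\prod_vw_v(K_v(\mathbf s))=q^{\sum(n_i+1-g)}\Big(\prod_v\bar w_v+O\big(c^{\#S}q^{-\min n_i/4}\big)\Big).$$

*Proof.* By Riemann–Roch, a line bundle of any degree $a\in\mathbf Z$ has $q^{a+1-g}+O(q^{3a/4})$ nonzero sections. Insert this in (4.1) with $\vartheta=3/4$, and note that $\bar w_v=\sum_K\nu_v(K)q_v^{-\#K}$. ∎

Characters are always extended by zero to non-units.

**Lemma 4.2.** *Let $L$ be a line bundle trivialized along an effective divisor $\mathfrak m$, and let $\chi$ be a nontrivial character of $\mathcal O_{\mathfrak m}^*$. For fixed $0<2\eta<\alpha<1$,*
$$\sum_{s\in H^0(L)}\chi(s)\ll q^{(1-\eta)\deg L}\exp\big(c(\deg\mathfrak m)^\alpha\big).$$

*Proof.* The sum vanishes unless $\chi$ is trivial on $k^*$. In that case, detect the class of $\operatorname{div}s$ by characters of $\operatorname{Pic}^0\mathscr C$. It then suffices to bound the coefficient of degree $\deg L$ of $Z(t)=\sum_D\psi(D)t^{\deg D}$, where $\psi$ is a ramified unitary ray class character modulo $\mathfrak m$.

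By Weil's theorem [Ros02, Chapter 9], $Z$ is a polynomial of degree at most $2g-2+\deg\mathfrak m$ whose inverse roots have modulus at most $\sqrt q$. Write $\log Z=\sum b_jt^j/j$. The Euler product and the factorization give
$$|b_j|\le\min\big((2g+2)q^j,\ (2g+\deg\mathfrak m)q^{j/2}\big)\le c(\deg\mathfrak m)^\alpha q^{j(1-\alpha/2)}.$$
Hence $\log|Z|\le c(\deg\mathfrak m)^\alpha$ on $|t|=q^{\eta-1}$, and Cauchy's inequality concludes. ∎

The exponential factor is $\ll q^{\varepsilon\deg\mathfrak m}$.

Now fix $z$ and an integer $\ell\geq 1$. Let $R$ be obtained from $I$ by removing some inner indices, possibly none, of exponent $\ell$. Let $A_j'$ be the part of $A_j$ involving the variables of $R$, and put $u=-A_2'/A_1'$. This is a rational section of the $\ell$-th power of a line bundle. So $\chi(u)$ makes sense when $u$ is a unit at $v$ and $\chi$ is a character of $\kappa_v^*$ with $\chi^\ell=1$.

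**Proposition 4.3.** *Suppose that, with $K=K_v(\mathbf s)$,*
$$\Omega_v(\mathbf s)=w_v(K)+\sum_{\chi^\ell=1,\ \chi\ne1}w_{v,\chi}(K)\chi(u).$$
*Here $(w_v)$ is a weight with empty exceptional set, $|w_{v,\chi}|\le c$, and $w_{v,\chi}(K)=0$ unless $K$ is a nonempty set of outer indices. Then, summing over nonzero sections,*
$$\sum_{(s_i)_{i\in R}}\prod_v\Omega_v(\mathbf s)=q^{\sum_R(y_i+1-g)}\Big(\prod_v\int_{\mathcal O_v^R}\Omega_v+O(\mathcal E)\Big).$$

*Proof.* If $\ell>1$, then $R$ contains an inner variable of exponent one, so the nontrivial characters integrate to zero. Expand the product. Lemma 4.1 evaluates the term without characters.

For the other terms, fix the outer sections and let $S$ be their set of zeros. There are at most $c^{\#S}$ terms. Each involves a character $\chi$ of some order $o>1$ dividing $\ell$, with modulus of degree at most $\lambda$. Up to a constant of modulus one, $\chi(u)=\prod\chi^{\pm l_i}(s_i)$. The remaining factor is a weight in the inner variables with exceptional set $S$.

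Expand this weight by (4.1). Apply Lemma 4.2, with $\eta=1/30$ and $\alpha=1/10$, to the variables with $o\nmid l_i$, and bound the others trivially. Relative to the trivial size of the inner sum, this gives $O(c^{\#S}\exp(c\lambda^{1/10})q^{-\tau/30})$. By (2.2), the average of $c^{\#S}$ over the outer sections is $\ll(1+\lambda)^c$, which is absorbed in the exponential. ∎

## 5. Counting global sections

Fix a system of degree $y$ and an eliminable index $z$.

### 5.1. Counting by characters

**Proposition 5.1.** $\ q^{-n}\mathcal N=\Pi+O\big(\mathcal E+q^{\varepsilon|y|-\beta/2}\big)$.

*Proof.* The sum $q^{-m}\sum_{\mathbf s}\prod_v\Phi_v(\mathbf s)$, over nonzero $(s_i)_{i\in I}$, counts the admissible solutions together with some tuples having $A_1+A_2=0$. In such a tuple, either inner chain determines the other in $\ll q^{\varepsilon|y|}$ ways. So these tuples number
$$\ll q^{\lambda+\sigma/2+\varepsilon|y|}=q^{n-\beta/2+\varepsilon|y|}.\tag{5.1}$$

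Let $\iota(\mathbf s)$ be the indicator that all the sets $K_v(\mathbf s)\subset I$ are incident. Let $Z_0$ be the sum of the places where the vanishing outer indices, together with $z$, do not form an incident set. For $Z\le Z_0$, put $\mathfrak m=\operatorname{div}M+Z$. Then
$$q^{-m}\prod_v\Phi_v=\iota(\mathbf s)\sum_{Z\le Z_0}\frac{\mu(Z)}{\#\mathcal O_{\mathfrak m}^*}\sum_{\chi\bmod\mathfrak m}\chi(-A_2)\bar\chi(A_1).$$
To check this, suppose that $\iota=1$. Where an inner section vanishes, $M$ is a unit and there is no further condition, by (3.1). Elsewhere the condition is $v(A_1+A_2)\ge v(M)$, with equality if $v\in Z_0$.

Let $\ell$ be the least common multiple of the $l_i$. The characters with $\chi^\ell=1$ factor through the residue fields. They contribute $q^{-m}\prod_v\Omega_v$, with $\Omega_v$ as in Proposition 4.3. Explicitly, for a nonempty incident set $K$ of outer indices, $w_v(K)$ is $(1-q_v^{-1})^{-1}$ or 1 according as $K$ meets $I_3$ or not, less $(q_v-1)^{-1}$ if $K\cup\{z\}$ is not incident. For other incident sets, $w_v(K)=1$. All nontrivial characters integrate to zero, so $\int\Omega_v=\int\Phi_v=\gamma_v$. These characters thus contribute $q^n(\Pi+O(\mathcal E))$.

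For any other $\chi$, all the $\chi^{l_i}$ are nontrivial. Fix the outer sections, expand $\iota$ by (4.1), and apply Lemma 4.2 with $\eta=1/2-\varepsilon$. The inner sum is $\ll q^{\sigma/2+\varepsilon|y|}$. There are $\ll q^{\varepsilon|y|}$ divisors $Z$, so the total is again bounded by (5.1). ∎

### 5.2. Counting by blocks

A *block* is a set $J$ of one of two kinds.

- *Rank $r=1$:* $J=\{t,z\}$ with $t$ inner, say $t\in I_1$. We then put $s_{t'}=1$.
- *Rank $r=2$:* $J=\{t,t',z\}$ with $t\in I_1$, $t'\in I_2$ and $l_t=l_{t'}\le2$. If $l_t=2$, we require $E_t\cap E_{t'}=\varnothing$.

Put $\ell=l_t$ and $R=\mathfrak I\setminus J$. The *margin* of $J$ is $d=\sum_{i\in J}y_i-N$, so that $\sum_{i\in R}y_i=n-d$.

A *cell* consists of nonzero sections $(s_i)_{i\in R}$ all of whose vanishing sets are incident, together with an $\ell$-th root $\xi$ of $u$ along $\operatorname{div}M$. Its *vectors* are the pairs $(s_t,s_{t'})$ with $s_t\equiv\xi s_{t'}\pmod M$. If $r=2$, they are the sections of a bundle $\Lambda$ of rank two and degree $d$.

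A vector determines a regular section $s_z$. It is *nondegenerate* if $s_t,s_{t'},s_z$ are all nonzero, that is, if it gives a solution. Every admissible solution is a vector of exactly one cell.

At a zero $v$ of $M$, lift $\xi$ to a root of $u$ in $\mathcal O_v$ and write $s_t=\xi s_{t'}+M\zeta$. Modulo $v$,
$$s_t=\xi s_{t'},\qquad s_z=(\text{unit})\cdot\zeta s_{t'}^{\ell-1}.\tag{5.2}$$
At the other places, $s_z$ is a unit times $A_1's_t^\ell+A_2's_{t'}^\ell$.

**Lemma 5.2.** *Let $\xi$ generate $L\otimes L'^{-1}$ along $\mathfrak m$. The pairs of sections $(s,s')$ of $L,L'$ without common zero and with $s\equiv\xi s'\pmod{\mathfrak m}$ number $\ll1+q^{\deg L+\deg L'-\deg\mathfrak m}$.*

*Proof.* One such pair spans a trivial subbundle of the bundle defined by the congruence. The quotient is a line bundle of degree $\deg L+\deg L'-\deg\mathfrak m$. ∎

For a set of places $S$, let $\varrho_S$ be the product, over the zeros $v\notin S$ of $M$, of the number of $\ell$-th roots of $u(v)$. We put $\varrho_S=0$ if $A_1'A_2'$ vanishes at such a place.

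**Lemma 5.3.** *Consider any system, and suppose that $\lambda\le B(\tau+b)$, where $B$ is a constant and $b\ge0$. For effective divisors $\mathbf D=(D_i)_{i\in R}$, uniformly in $S$,*
$$\sum_{s_i\neq0,\ \operatorname{div}s_i\ge D_i}\varrho_S\ll q^{\sum_Ry_i-|\mathbf D|+\varepsilon(b+|\mathbf D|)}.$$

*Proof.* Fix the outer sections, and write $\varrho_S$ as a sum of $\ll q^{\varepsilon\lambda}$ characters of order dividing $\ell$. Put $\tau'=\max(0,\tau-|\mathbf D|)$. For each nontrivial character, Lemma 4.2 with $\eta=1/3$ multiplies the trivial bound for the inner sum by $O(q^{\varepsilon\lambda-\tau'/3})$. So the sum is
$$\ll q^{\sum_Ry_i-|\mathbf D|}\big(1+q^{2\varepsilon\lambda-\tau'/3}\big).$$
Now use $\lambda\le B(\tau'+|\mathbf D|+b)$. ∎

**Proposition 5.4.** *Let $J$ have margin $d\ge0$, and let $B\ge1$ be a constant with $\lambda\le B(\tau+d)$. Assume:*

*(a) The sum of $q^{(\deg\mathfrak d)/20}$, over all cells and all their nondegenerate vectors with $\deg\mathfrak d>Bd$, is $\ll q^{n-d}$.*

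*If $r=2$, assume also:*

*(b) For some divisor $P$ of degree $\lceil3d/4\rceil-g$, the number of nondegenerate sections of $\Lambda(-P)$, summed over all cells, is $\ll q^{n-8d/7}$.*

*(c) $y_t,y_{t'}>d/4$. If $\ell=1$, moreover, $y_z>d/4$ and $A_1',A_2'$ have no common zero in any cell.*

*Then $q^{-n}\mathcal N=\Pi+O(\mathcal E+q^{-d/7})$.*

*Proof.* **The expected count.** The vectors of a cell reduce at $v$ to points of an affine line ($r=1$) or of a plane ($r=2$) over $\kappa_v$. Let $U_v$ be the set of points whose vanishing set is incident.

By the local formulae, each of $s_t,s_{t'},s_z$ vanishes on a union of boundedly many proper subspaces, affine if $r=1$ and linear if $r=2$. The one exception is that $s_z$ vanishes identically when $A_1'(v)=A_2'(v)=0$, and this imposes no condition by (3.1). Thus the complement of $U_v$ is a union of boundedly many proper subspaces. If no $s_i$ with $i\in R$ vanishes at $v$, this complement is empty, or $r=2$ and it is $\{0\}$.

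Define the *expected count* of the cell to be $q^{d+r(1-g)}\prod_v(\#U_v/q_v^r)$. Its sum over $\xi$ is $q^{d+r(1-g)}\prod_v\Omega_v$, where $\Omega_v$ is the integral of $\Phi_v$ over the variables of $J\setminus\{z\}$.

The local formulae show that $\Omega_v$ depends only on the vanishing set $K\subset R$, except when $K$ is a nonempty set of outer indices. In that case it is an affine function of the number $\sum_{\chi^\ell=1}\chi(u)$ of roots of $u(v)$, with bounded coefficients depending on $K$. Since $1-\#U_v/q_v^r\le c/q_v$, Proposition 4.3 applies. By (3.2), the expected counts sum to $q^n(\Pi+O(\mathcal E))$.

**Balanced cells.** Call a cell *balanced* if $r=1$, or if all line subbundles of $\Lambda$ have degree less than $3d/4$.

Expand $\prod_v1_{U_v}$ by inclusion and exclusion. Each term imposes a proper subspace, disjoint from $U_v$, at each place of a reduced divisor $D=D_0+D_1$. Here $D_1$ consists of zeros of the $s_i$, $i\in R$, and $D_0$ of other places. The coefficients belonging to $D$ have total size at most $c^{\omega(D_1)}$.

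In a balanced cell, the number of nondegenerate vectors satisfying the conditions of a term differs from the corresponding term of the expected count by
$$O\big(q^{3d/4-\deg D_0}\big).\tag{5.3}$$
If $r=1$, then $D_0=0$ and Riemann–Roch even gives $O(1)$.

If $r=2$, the conditions define a bundle $\Lambda'\subset\Lambda(-D_0)$, and the expected term is $q^{h^0-h^1}$. All line subsheaves of $\Lambda'$ have degree less than $\alpha=3d/4-\deg D_0$.

- If $\alpha<0$, there are no nonzero sections, and $h^0-h^1\le d-2\deg D_0+2\le\alpha+2$.
- If $\alpha\ge0$, the degenerate sections lie on at most four line subsheaves, so there are $O(q^\alpha)$ of them. Either $h^1=0$, or Serre duality gives a nonzero map from $\Lambda'$ to the canonical bundle, whence $h^0\le\alpha+1+g$.

This proves (5.3).

By Lemma 5.3, the number of cells in which a given $D_1$ can occur is
$$\ll q^{n-d+\varepsilon d-(1-\varepsilon)\deg D_1}.$$
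The errors (5.3) for $\deg D\le Bd$ therefore sum to $O(q^{n-d/4+\varepsilon d})$. The expected terms with $\deg D>Bd$ sum to
$$\ll q^{n+\varepsilon d}\sum_{\deg D>Bd}q^{-(2-\varepsilon)\deg D}\ll q^{n-d/2}.$$
A nondegenerate vector contributes only to terms with $D\le\mathfrak d$, with total weight at most $c^{\omega(\mathfrak d)}$. So the actual terms with $\deg D>Bd$ are bounded by (a).

**Unbalanced cells.** Put $a=\lceil3d/4\rceil$, and let $\mathcal A\subset\Lambda$ be a line subbundle of degree $\alpha\ge a$. The subbundles $s_t=0$ and $s_{t'}=0$ have degrees $d-y_t$ and $d-y_{t'}$. If $\ell=1$, the subbundle $s_z=0$ has degree $d-y_z$. By (c), $\mathcal A$ is none of these.

Suppose that $s_z$ does not vanish identically on $\mathcal A$. Then $\mathcal A(-P)$ has at least $q^{\alpha-a}$ nonzero sections, all nondegenerate. The actual and expected counts of the cell are both $\ll q^{\max(\alpha,d)}\le q^dq^{\alpha-a}$. By (b), such cells contribute $O(q^{n-d/7})$.

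Otherwise $\ell=2$ and $u$ is a square. The sum of the divisors of the inner sections of odd exponent is then twice a divisor, which leaves $\ll q^{(1/2+\varepsilon)\tau_2}$ choices for these sections. There are at most $2^{\omega(\operatorname{div}M)}$ roots $\xi$. For each, the actual count is $O(q^d)$ by Lemma 5.2, as is the expected count. By (2.2), these cells contribute $\ll(1+\lambda)^cq^{n-\tau/3}\ll q^n\mathcal E$. ∎

## 6. The main result

We begin with the general statement.

**Theorem 6.1.** *Let $X$ be as in §3.1, let $z$ be eliminable, and let $\mathcal P\subset C_{\rm eff}(X)^\vee$ be a closed cone. Suppose that $\tau$ is positive on $\mathcal P\setminus\{0\}$, and that so is one of the linear forms*
$$\beta,\qquad y_t+y_z-N\quad(t\text{ inner}).$$
*Then $\Delta(y)\ll q^{-\delta\underline y}$ for $y\in\mathcal P$, with constants depending also on $\mathcal P$.*

*Proof.* By compactness, $\tau$ and the chosen form are at least $\delta|y|$ on $\mathcal P$. Apply Proposition 5.1, or Proposition 5.4 with the block $\{t,z\}$. In the second case (a) is vacuous for large $B$, since $\deg\mathfrak d\le|y|$. ∎

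The inequality used in [Bou13, §6] is of the second type, with $l_t=1$.

**Theorem 6.2.** *Let $X$ be one of the twenty surfaces over $\mathbf F_q$, with $q$ prime to the exponents. There are $c,\delta>0$, depending only on $g$, with the following properties.*

1. *If $X$ is not exceptional, then for every class $y$,*
$$|\Delta(y)|\le q^{c-\delta\underline y}.$$
2. *If $X$ is exceptional, then for every class $y$,*
$$|\Delta(y)|\le q^c\Big(q^{-\delta\underline y}+\min\big\{1+N,\ \exp(cN^{1/10})\,q^{-\delta\tau^*}\big\}\Big).$$
3. *If $X$ is exceptional, then for every $A$ there is a sequence of classes with $\underline y\ge A$, $N\to\infty$ and $\liminf\Delta(y)/N>0$.*

**Corollary 6.3.** *Theorem 1.1 holds, in any characteristic dividing no exponent. The three conjectures hold on the rational polyhedral cones of Theorem 6.1.*

*Proof.* The assertions on Manin II are immediate.

For strong Manin I we check (2.1). If $E_i$ is not proportional to $K_X$, there are $O(H^{\rho-2})$ classes with $n(y)=H$ and a given value of $y_i$. If it is proportional, then $y_i$ is a positive multiple of $H$. Hence the terms $q^{-\delta\underline y}$ sum to $O(H^{\rho-2})$.

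In the exceptional case, the additional term is $O(q^{-\delta\underline y/2})$ when $\tau^*\ge H^{1/5}$. The four $(-2)$-curves and $K_X$ are linearly independent, so there are $O(H^{\rho-5+4/5})$ other classes. Each contributes $O(H)$, which is acceptable.

For geometric Manin, first let $k$ be finite. Fix $y$ with $\underline y$ larger than a suitable constant, and replace $q$ by $q^j$. As $j\to\infty$ we have $\gamma\sim q^{j(2-2g)}$. Our constants do not depend on the field, so
$$\#\operatorname{Hom}(y)(\mathbf F_{q^j})\sim q^{j(n+2-2g)}.$$
By the Lang–Weil estimates, $\operatorname{Hom}(y)$ has dimension $n+2-2g$ and has a single geometric component of that dimension. Every component has dimension at least $n+2-2g$ [Deb01, Chapter 2], so it is geometrically irreducible.

For general $k$, spread out over a finitely generated ring in which the exponents are invertible. The bound required on $\underline y$ is the same for all closed fibres. We conclude because dimension and geometric irreducibility of fibres are constructible. ∎

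**Remark 6.4.** Shrinking $X_0$ does not restore Manin II. The classes constructed for (3) are pairwise non-proportional, so removing finitely many curves affects only finitely many of them. On the other hand, (2) shows that $\Delta(y)\to0$ when $\underline y\to\infty$ with $\tau^*\ge N^{1/5}$.

## 7. Proof of Theorem 6.2

### 7.1. Reductions

*We may assume that $|y|\le cN$.* This is automatic in families I–III. In family IV, we have $|y_+-y_-|\le cN$. Fix the sections of the chains and sum over $s_\pm$ by Lemma 4.1, with $\#S\le3N$. After division by $q^{y_++y_-}$, the main term does not depend on $\mathcal L_\pm$. The total error in $q^{-n}\mathcal N$ is $\ll c^Nq^{N-\min(y_+,y_-)/4}$.

Now twist $\mathcal L_+$ and $\mathcal L_-$ by the same line bundle, that is, subtract from $y$ a multiple of the class of a fibre. We can thus lower $\min(y_+,y_-)$ to a large fixed multiple of $N$, at a cost $O(q^{-N})$. This changes none of $N$, $\underline y$ and $\tau^*$.

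We may also assume that $N$ is large, since otherwise (1) and (2) are trivial.

*The term $\mathcal E$.* In families I–III, the index $z$ will be some $T_j$, so that $\lambda=F+Y_j\le N$. We claim that
$$\lambda\le2\tau\quad\text{if $X$ is not exceptional.}\tag{7.1}$$
One inner chain has all its exponents at most 2, so $\tau_o\ge N/2$ for $o\ge3$. An inner chain $Q_i$ with $a_i\le3$ contributes at least $(N-2Y_i)/3$ to $\tau_2$. The relations of §3.2, with $T\le N/2$, then give $\tau_2\ge2\lambda/3$ in families I and II. In family III we have $\tau_2\ge U\ge2\lambda$.

In family IV, let $z$ be the variable of larger degree in a chain $(1,1)$. If $X$ is not exceptional, an inner chain has all its exponents equal to one, so $\tau\ge N$.

Thus $\mathcal E\ll q^{-\delta\underline y}$ on the non-exceptional surfaces. On the exceptional ones, $z$ will lie in the chain $(1,1)$. Then $\tau\ge\min(\tau^*,N/2)\ge\tau^*/4$, and
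$$\mathcal E\ll q^{-\underline y/4}+\exp(cN^{1/10})\,q^{-\delta\tau^*}.$$

Apart from the bound $1+N$, parts (1) and (2) therefore follow once we find, for each class, one of the following:

- an index $z$ with $\beta\ge N/100$, so that Proposition 5.1 suffices;
- a block with $d\ge\delta\underline y$ that satisfies the hypotheses of Proposition 5.4.

We write $\beta_j$ for the value of $\beta$ at $z=T_j$. Put $\pi_j=\sum_i(i-1)u_{ji}$, and note that
$$\pi_j\le(a_j-1)Y_j,\qquad \pi_j\le(1-1/a_j)N,\qquad T_j\ge N-a_jY_j.$$

### 7.2. Family I

Suppose that $a_1=1$, $a_2\le2$ and $a_3\le3$. If $Y_2\le N/4$, then $\beta_2\ge2N-4Y_2-2N/3\ge N/3$. Otherwise $\beta_1\ge2N-2Y_1-Y_2-2Y_3\ge Y_2\ge N/4$.

For the cubic $\mathbf D_4$, the block $\{T_1,T_2,T_3\}$ has margin
$$d=2F+u_{11}+u_{21}+u_{31}.\tag{7.2}$$
We have $\sum\beta_j=6F+4\sum u_{j1}\ge3d$ and $\beta_j\ge N-u_{j1}-3u_{j2}$. Suppose that all the $\beta_j$ are less than $N/100$. Then $d<N/100$, and every $u_{j2}$ exceeds $0.32N$. Since $\sum u_{j2}\le N$, every $u_{j2}$ is less than $0.36N$, and so $T_j>0.27N$. Thus (c) holds. Conditions (a) and (b) are proved in the appendix.

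### 7.3. Family II

If $a_1=1$, then $a_2\le4$ gives $\pi_2\le2Y_2+N/4$. Hence
$$\beta_1=2N-2Y_1-T-\pi_2\ge2N-3T-N/4\ge N/4.$$
If $(a_1,a_2)=(2,2)$, we may assume that $Y_1\le Y_2$. Then $\beta_1\ge2N-4Y_1-T-Y_2\ge2N-7T/2\ge N/4$.

For the cubic $\mathbf D_5$, consider the blocks $J'=\{T,T_1\}$ and $J''=\{T,u_{12},T_2\}$. Their margins are
$$d'=T-u_{11}-2u_{12},\qquad d''=T+u_{12}-u_{21}-2u_{22}-3u_{23}.$$
With $d=\max(d',d'')$, we have
$$3d\ge2d'+d''=3F+u_{11}+2u_{21}+u_{22}.\tag{7.3}$$
If $d=d'$, use $J'$. If $d=d''$ and $u_{12}>d/4$, use $J''$, which satisfies (c) since $T\ge u_{12}$. The appendix supplies the other conditions in both cases. In the remaining case, $N-T_2=T+u_{12}-d\le T-3u_{12}$, so $\beta_2\ge2N-3T\ge N/2$.

### 7.4. Family III

The relations give $T=3F+3Y_1+x+2x'+w$. So the block $\{T,T_1\}$ has margin
$$d=3F+x+2x'+w+\sum_i(3-i)u_{1i}.$$
This is at least the total degree of the variables other than $T,U,T_1,u_{13}$.

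For a vector of a cell, a place at which only these last four variables can vanish is not in the defect. Indeed, $\{T,U,T_1\}$ and $\{u_{13},T_1\}$ are incident, and $T,U$ are units at the zeros of $M$. Hence $\deg\mathfrak d\le d$, and (a) is vacuous with $B=2$.

### 7.5. Family IV

Here $y_z\ge N/2$. If $X$ is not exceptional, at most one exponent equals 2, and $\beta\ge N/2$.

For the cubic $\mathbf A_3+2\mathbf A_1$, we have $\beta=2y_z-N+\tau^*/2$. The block formed by $z$ and the two variables of exponent 2 has margin $d=y_z-\tau^*/2$. If $\beta<N/100$, then
$$0.49N\le d\le y_z\le0.505N,\qquad y_t,y_{t'}\ge0.49N.$$
So (c) holds. For large $B$ we have $\lambda\le Bd$, and (a) is vacuous. Condition (b) is vacuous too, because $\mathcal L_z(-2P)$ has negative degree when $N$ is large.

### 7.6. The exceptional surfaces

On both surfaces, $M$ is a single variable. Suppose that we have a block of exponent 2 with $d\ge0$. There are at most $2^{\omega(\operatorname{div}M)}$ roots, so Lemma 5.2 and (2.2) give $\mathcal N\ll(1+N)q^n$.

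For $\mathbf A_5+\mathbf A_1$, the block $\{T,T_1\}$ has margin $F+Y_2\ge0$. For $\mathbf A_3+2\mathbf A_1$, the block of §7.5 has $d\ge0$ if $\tau^*\le N$. If $\tau^*>N$, the bound already proved is $O(1)$. This completes (1) and (2).

We turn to (3). Choose a class $y^1$ vanishing on the four $(-2)$-curves and positive on the other $E_i$, for which a block $\{t,z\}$ with $l_t=2$ has positive margin:

- For $\mathbf A_5+\mathbf A_1$, take $F=u_{11}=1$, $u_{22}=u_{24}=2$, $T=6$ and $T_1=11$.
- For $\mathbf A_3+2\mathbf A_1$, give degree 3 to both variables of exponent 2, degree 4 to $z$ and degree 2 to $M$, and take $y_\pm$ large.

Fix a class $y^0$ with $\underline{y}^0$ large, and put $y=2(y^0+jy^1)$, where $j\to\infty$. Then $d$, $m$, $N$ and $|y|$ are all comparable to $j$. Constants may now depend on $q$ and $y^0$.

Let $\mathcal L$ be the square of a system of degree $y/2$. Take the four inner sections of odd exponent to be squares, except for one which is minus a square. By Lemma 4.1, we can choose them with disjoint zeros, none of which has $q_v\le3$. Then $u$ is a square, whatever the other sections are.

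Let $S$ consist of these zeros and of the places with $q_v\le3$. Restrict the other sections of $R$ to have pairwise disjoint zeros outside $S$. Each such tuple lies in $2^{\omega(\operatorname{div}M)}$ cells. By the rank one case of (5.3), where the error is $O(1)$, each cell has
$$q^{d+1-g}\prod_v(\#U_v/q_v)+O(q^{\varepsilon|y|})$$
admissible vectors. The local factor is at least $1-3/q_v$ at a zero of the tuple, and equals 1 elsewhere. The errors total $O(q^{n-d+\varepsilon|y|})=o(q^n)$.

Now $2^{\omega(\operatorname{div}M)}$ counts the decompositions of $\operatorname{div}M$ into two disjoint divisors. For each integer $a\in[m/3,2m/3]$, write the line bundle of $M$ as a product of two bundles of degrees $a$ and $m-a$, and replace $M$ by a product of sections of these. Apply Lemma 4.1 with $w_v(\varnothing)=1$, $w_v(\{i\})=1-3/q_v$ for $v\notin S$, and all other values zero. Its Euler product is bounded away from zero, and all the degrees involved tend to infinity.

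So each $a$ contributes at least $\delta q^n$, and $\mathcal N(\mathcal L)\ge\delta Nq^n$ for large $j$. Since $\underline y\ge\underline{y}^0$, this proves (3). ∎

## 8. Appendix: conditions (a) and (b) for the cubics $\mathbf D_4$ and $\mathbf D_5$

Let $J$ be the block chosen in §7.2 or §7.3, with margin $d$. We prove (a) with $B=20$, and (b) if $r=2$.

**Auxiliary blocks.** For $\mathbf D_4$, give mass $1/3$ to each of the three blocks $\{u_{i2},u_{i'2},T_j\}$, where $\{i,i',j\}=\{1,2,3\}$. For $\mathbf D_5$, give mass $2/3$ to $J'$ and $1/3$ to $J''$. Let $\theta_i$ be the total mass of the auxiliary blocks not containing $i$. Thus $\theta_i=1$, except that
$$\mathbf D_4:\ \ \theta_{u_{j2}}=\tfrac13,\ \ \theta_{T_j}=\tfrac23;\qquad\quad \mathbf D_5:\ \ \theta_T=0,\ \ \theta_{T_1}=\tfrac13,\ \ \theta_{u_{12}}=\theta_{T_2}=\tfrac23 .$$
The mean of the auxiliary margins is $n-\theta\cdot y$. For $\mathbf D_4$ it equals $-\frac13\sum u_{j1}$, and for $\mathbf D_5$ it is nonnegative by (7.3). In both cases
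$$\theta\cdot y\le n+d/3.\tag{8.1}$$

Let $\mathcal L^*$ be either $\mathcal L$ or, if $r=2$, the system obtained by twisting $\mathcal L_t,\mathcal L_{t'}$ by $-P$ and $\mathcal L_z$ by $-\ell P$. Define $y^*$, $N^*$ and $n^*=|y^*|-N^*$ accordingly. In the twisted case,
$$n^*=n-2\deg P,\qquad \theta\cdot y^*=\theta\cdot y-2\deg P.\tag{8.2}$$

A *base place* of a solution is a common zero of $A_1,A_2,A_3$. Let $\mathfrak b$ be the sum of the base places lying in the defect. These are the base places at which some variable other than the last variables of the three chains vanishes. Call a solution *good* if a variable of exponent one vanishes at each base place.

By (5.2), the nondegenerate vectors of a cell are good, and so are the nondegenerate sections of $\Lambda(-P)$. A solution arises from at most $2^{\omega(\mathfrak b)}$ cells, since it determines $\xi$ outside $\mathfrak b$.

**Lemma 8.1.** *Summing over the good solutions for $\mathcal L^*$,*
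$$\sum q^{(\deg\mathfrak b)/4}\ll q^{\varepsilon d}\big(q^{n^*}+q^{\theta\cdot y^*}\big).$$

*Proof.* For $v\in\mathfrak b$, put $e=\min_jv(A_j)\ge1$ and $f_i=\min(v(s_i),e+1)$. Then $\min_j\sum_{i\in I_j}l_if_i=e$. Define $D_i=\sum_{v\in\mathfrak b}f_iv$ and $G=\sum_{v\in\mathfrak b}ev$.

We first count the solutions with given $\mathbf D=(D_i)_{i\in\mathfrak I}$. We use one auxiliary block, to which the letters $t,t',z,M,R$ now refer. Divide each $s_i$ by the canonical section of $D_i$, obtaining $\tilde s_i$, and divide the equation by the canonical section of $G$. For fixed $(s_i)_{i\in R}$, this gives a congruence
$$b_1\tilde s_t^{\,2}+b_2\tilde s_{t'}^{\,2}\equiv0\pmod{\operatorname{div}M+D_z-G}.$$

The divided monomials have common zeros only outside $\mathfrak b$, at places where just the three last variables vanish. Hence both terms are units along the modulus, and $\tilde s_t,\tilde s_{t'}$ have no common zero. The ratio $\tilde s_t/\tilde s_{t'}$ takes at most $2^{\omega(\mathfrak b)}\varrho_{\mathfrak b}$ values along the modulus.

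Apply Lemma 5.2, and then Lemma 5.3 with $b=d+1$, which is allowed by (7.1). The count is
$$\ll q^{\varepsilon(d+|\mathbf D|)}\Big(q^{n^*-|\mathbf D|+\deg G}+q^{\sum_R(y_i^*-\deg D_i)}\Big).$$
The first term does not depend on the block. The least value of the second is at most its weighted geometric mean over the auxiliary blocks. So the count is
$$\ll q^{\varepsilon(d+|\mathbf D|)}\Big(q^{n^*}\prod_{v\in\mathfrak b}q_v^{-(|\mathbf f|-e)}+q^{\theta\cdot y^*}\prod_{v\in\mathfrak b}q_v^{-\theta\cdot\mathbf f}\Big).\tag{8.3}$$

We claim that both $|\mathbf f|-e$ and $\theta\cdot\mathbf f$ are at least $\max(4,e)/3$.

Two chains have exponents at most 2, and the third has exponents at most 3. Hence $|\mathbf f|\ge2\lceil e/2\rceil+\lceil e/3\rceil$. This gives $|\mathbf f|-e\ge\max(2,e/3)$ unless $e=2$. If $e=2$, a chain in which a variable of exponent one vanishes contributes at least 2 to $|\mathbf f|$. Goodness then gives $|\mathbf f|\ge4$.

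For $\mathbf D_4$, each chain contributes at least $\max(1/3,e/6)$ to $\theta\cdot\mathbf f$, and by goodness one of them contributes at least $2/3$. For $\mathbf D_5$, the chain $Q_1$ contributes at least $e/3$, and $Q_2$ at least $2/3$. The total lies in $\frac13\mathbf Z$. It can equal 1 only if no variable other than $T,T_1,T_2$ vanishes, which is excluded at $v\in\mathfrak b$. This proves the claim.

For given $e$, there are at most $(e+2)^{10}$ vectors $\mathbf f$, and $|\mathbf f|\le20e$. Multiply (8.3) by $q^{(\deg\mathfrak b)/4}$ and sum over $\mathbf D$. The resulting Euler factors are at most
$$1+\sum_{e\ge1}(e+2)^{10}q_v^{1/4+20\varepsilon e-\max(4,e)/3}\le1+cq_v^{-1-\delta}.$$
Their product is bounded. ∎

Apply the lemma to the twisted system. By (8.1) and (8.2), the number in (b) is $\ll q^{n+d/3-3d/2+\varepsilon d}\ll q^{n-8d/7}$. This proves (b).

For (a), consider a place of $\mathfrak d-\mathfrak b$. At most one monomial vanishes there, and the last two curves of each chain meet. So one of $F,u_{11},u_{21},u_{31}$ vanishes there in type $\mathbf D_4$, and one of $F,u_{11},u_{21},u_{22}$ in type $\mathbf D_5$. By (7.2) and (7.3), $\deg\mathfrak d\le\deg\mathfrak b+3d$.

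If $\deg\mathfrak d>20d$, it follows that $(\deg\mathfrak d)/20\le(\deg\mathfrak b)/5-2d$. By Lemma 8.1 and (8.1), the sum in (a) is then $\ll q^{n+d/3+\varepsilon d-2d}\ll q^{n-d}$. ∎
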